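\documentclass{article}
\usepackage{amsmath,amsfonts,latexsym,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{remarks}{\begin{trivlist}\item[]{\bf Remarks.}}{\end{trivlist}}
\newenvironment{examples}{\begin{trivlist}\item[]{\bf Examples.}}{\end{trivlist}}
\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof.}}{\hfill$\Box$\end{trivlist}}
\newcommand{\me}{{\mathbb E}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\step}[2]{\par\vspace{2mm}\noindent{\bf Step #1.} (#2)}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section*{A NECESSARY AND SUFFICIENT CONDITION FOR SCALING LIMITS OF THE BLOCK COUNTING PROCESS OF COALESCENTS THAT STAY INFINITE}
\begin{abstract}
Among all exchangeable coalescents that stay infinite we determine those
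whose block counting process, divided by a deterministic continuous
function of time, has a positive and non-deterministic limit in the
Skorohod topology as the sample size tends to infinity. The criterion is
strictly weaker than the sufficient condition of M\"ohle and Vetter.
Whenever it is satisfied, the convergence holds almost surely and locally
uniformly in time. For regular coalescents, in particular for
$\Lambda$-coalescents, we also characterize convergence at a single time.
The proofs are based on an almost sure approximation which is valid whether
or not a scaling limit exists. For the Bolthausen--Sznitman coalescent it
gives a rate of convergence to the Mittag--Leffler process with the optimal
exponent.

\vspace{2mm}

\noindent Keywords: almost sure convergence; block counting process;
exchangeable coalescent; Mittag--Leffler process; Ornstein--Uhlenbeck type
process

\vspace{2mm}

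\noindent 2020 Mathematics Subject Classification: Primary 60J90; 60F15
Secondary 60F17; 60G51
\end{abstract}

\section{Introduction and main results} \label{intro}
An exchangeable coalescent $\Pi=(\Pi_t)_{t\ge0}$ is a Markov process of
partitions of $\nz:=\{1,2,\ldots\}$ whose blocks merge as time passes. Its
law is described by a finite measure $\Xi$ on the simplex $\Delta$ of all
sequences $u=(u_1,u_2,\ldots)$ with $u_1\ge u_2\ge\cdots\ge0$ and
$|u|:=\sum_iu_i\le1$, see \cite{schweinsberg}. A measure $\Xi$ carried by
$\{u_2=0\}$ is identified with a measure $\Lambda$ on $[0,1]$, and $\Pi$ is
then called a $\Lambda$-coalescent \cite{pitman,sagitov}. The uniform
distribution gives the Bolthausen--Sznitman coalescent \cite{bs}.

We start $\Pi$ from the partition into singletons and write $N_t^{(n)}$ for
the number of blocks of $\Pi_t$ that meet $\{1,\ldots,n\}$. {\em Throughout
the article $\Xi\ne0$ and $\Pi$ stays infinite}, that is,
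$N_t^{(n)}\to\infty$ almost surely as $n\to\infty$ for every $t\ge0$. In
particular $\Xi$ has no atom at $0$. Put
$\nu(\dd u):=\Xi(\dd u)/\sum_iu_i^2$. In state $k$ the block counting process
$N^{(n)}=(N_t^{(n)})_{t\ge0}$ decreases with mean speed $\gamma(k)$, where
\[
\gamma(x)\ :=\ \int_\Delta\sum_{i\ge1}\big((1-u_i)^x-1+xu_i\big)\,\nu(\dd u),
\qquad x>0.
\]
Let $v(n,\cdot)$ solve $\partial_tv=-\gamma(v)$ with $v(n,0)=n$. On the
logarithmic scale the speed is
\[
g(y)\ :=\ e^{-y}\gamma(e^y)\quad\mbox{for $y\ge0$},\qquad
g(y)\ :=\ 0\quad\mbox{for $y<0$}.
\]

M\"ohle \cite{moehle} proved for the Bolthausen--Sznitman coalescent that
$(N_t^{(n)}/n^{e^{-t}})_{t\ge0}$ converges in distribution to the
Mittag--Leffler process, and he asked for analogous results for other
coalescents that stay infinite. For that coalescent and fixed $t$ the
convergence is known to hold almost surely \cite{baurbertoin,gm}.
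Coalescents with dust were treated by Gaiser and M\"ohle \cite{gaiser}, and
a class containing the beta$(1,b)$-coalescents by M\"ohle and Vetter
\cite{mv1}. The most general result known to us is also due to M\"ohle and
Vetter \cite{mv2}. They assume the regularity condition
\begin{equation} \label{R}
\int_\Delta|u|^2\,\nu(\dd u)\ <\ \infty\qquad\mbox{and}\qquad
\nu(\{|u|=1\})\ =\ 0, \tag{R}
\end{equation}
which holds for every $\Lambda$-coalescent that stays infinite, and a
curvature condition, which can be written as
\begin{equation} \label{curvature}
\lim_{y\to\infty}\frac{g(y+c)-g(y)}{c}\ =\ \kappa\ <\ \infty
\qquad\mbox{for all $c>0$.}
\end{equation}
For $\Lambda$-coalescents (\ref{curvature}) means that
$\Lambda([0,\varepsilon])/\varepsilon\to\kappa$ as $\varepsilon\to0$. Under
these assumptions they show that $\log N^{(n)}-\log v(n,\cdot)$ converges in
distribution in $D_\rz[0,\infty)$ to an Ornstein--Uhlenbeck type process.

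We show that the exact condition is obtained by replacing the constant step
$c$ in (\ref{curvature}) by $g(y)$:
\begin{equation} \label{C}
\kappa\ :=\ \lim_{y\to\infty}\frac{g(y+g(y))-g(y)}{g(y)}
\qquad\mbox{exists in $[0,\infty]$.} \tag{C}
\end{equation}

To state the results we recall the Poisson construction of $\Pi$
\cite{schweinsberg}. Let $\mu$ be the product of $\nu$ and the uniform
distribution on $[0,1]^\nz$. Let $\Theta$ be a Poisson random measure with
intensity $\dd s\,\mu(\dd\xi)$, whose atoms are denoted by $(s,\xi)$ with
$s>0$ and $\xi=(u,\omega)$. For each atom, disjoint subintervals (urns) of
$[0,1]$ with lengths $u_1,u_2,\ldots$ are laid out. The blocks present just
before time $s$ are ordered by their least elements, the $j$-th block is
placed at $\omega_j$, and blocks in the same urn merge. Under (\ref{R}) the
processes
\begin{equation} \label{levy}
L_t^\varepsilon\ :=\ \sum_{s\le t,\,|u|>\varepsilon}\log(1-|u|)
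\ +\ t\int_{|u|>\varepsilon}|u|\,\nu(\dd u)
\end{equation}
converge as $\varepsilon\to0$, locally uniformly in probability, to a L\'evy
process $L$ with L\'evy measure $\nu(\log(1-|u|)\in\cdot)$. Here and below
sums over $s$ run over the atoms of $\Theta$.

\begin{theorem} \label{main}
Suppose that (\ref{R}) and (\ref{C}) hold.

(a) If $\kappa<\infty$, then almost surely, uniformly for $t$ in compact
subsets of $[0,\infty)$,
\[
\lim_{n\to\infty}\frac{N_t^{(n)}}{v(n,t)}
\ =\ \exp\bigg(\int_0^te^{-\kappa(t-s)}\,\dd L_s\bigg).
\]

(b) If $\kappa=\infty$, then almost surely
$N_t^{(n)}/v(n,t)\to\exp(L_t-L_{t-})$ for all $t>0$. In particular,
$N_t^{(n)}/v(n,t)\to1$ almost surely for every fixed $t$.
\end{theorem}

The second theorem shows that the assumptions cannot be weakened, whatever
scaling is used. In part (b) nothing is assumed about $\Xi$ beyond our
standing assumption.

\begin{theorem} \label{converse}
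(a) Suppose that (\ref{R}) holds and fix $t>0$. There exist constants
$c_n$ such that $\log N_t^{(n)}-c_n$ converges in distribution to a real
random variable if and only if (\ref{C}) holds.

(b) There exist continuous functions $c_n:[0,\infty)\to\rz$ such that
$(\log N_t^{(n)}-c_n(t))_{t\ge0}$ converges in distribution in
$D_\rz[0,\infty)$ to a non-deterministic process if and only if (\ref{R})
holds and (\ref{C}) holds with $\kappa<\infty$.
\end{theorem}

Both theorems are derived from an approximation that does not require
(\ref{C}). Let $H^{(n)}$ be the solution of
\begin{equation} \label{sde}
H_t^{(n)}\ =\ \log n-\int_0^tg(H_s^{(n)})\,\dd s+L_t,\qquad t\ge0.
\end{equation}

\begin{theorem} \label{approx}
Suppose that (\ref{R}) holds and let $T>0$. Then
$\sup_{t\le T}|\log N_t^{(n)}-H_t^{(n)}|\to0$ almost surely as
$n\to\infty$. For $\Lambda$-coalescents we have moreover, for every
$\theta\in(0,1/2)$,
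\begin{equation} \label{rate}
\sup_{n\in\nz}\,\sup_{t\le T}\ (N_t^{(n)})^\theta\,
\big|\log N_t^{(n)}-H_t^{(n)}\big|\ <\ \infty\qquad\mbox{almost surely.}
\end{equation}
\end{theorem}

In the setting of \cite{moehle} this takes the following form, where
$\Psi:=\Gamma'/\Gamma$.

\begin{corollary} \label{bscor}
For the Bolthausen--Sznitman coalescent,
$X_t:=\exp\big(\Psi(2)(1-e^{-t})+\int_0^te^{-(t-s)}\,\dd L_s\big)$ defines a
Mittag--Leffler process, and for all $T>0$ and $\theta\in(0,1/2)$,
\[
\sup_{n\in\nz}\,\sup_{t\le T}\ n^{\theta e^{-t}}
\bigg|\frac{N_t^{(n)}}{n^{e^{-t}}}-X_t\bigg|\ <\ \infty
\qquad\mbox{almost surely.}
\]
\end{corollary}

\begin{remarks}
1. For $\kappa\in(0,\infty]$ condition (\ref{C}) is equivalent to
$\gamma(x)/(x\log x)\to\kappa$ (Lemma \ref{equiv}). For
$\Lambda$-coalescents and $\kappa\in(0,\infty)$ it is equivalent to
\[
\int_{[\varepsilon,1]}\frac{\Lambda(\dd u)}{u}\ \sim\
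\kappa\log\frac1\varepsilon,\qquad\varepsilon\to0
\]
(Lemma \ref{tauber}). For $\kappa=0$ it says that $g$ is slowly varying in
the sense of Beurling \cite[Section 2.11]{bgt}. The appendix contains
$\Lambda$-coalescents which satisfy (\ref{C}) but not (\ref{curvature}), and
one which violates (\ref{C}).

2. The limit in Theorem \ref{main}\,(a) is the one found in \cite{mv2}. What
is new in that statement is the condition and the mode of convergence. Even
if (\ref{C}) fails, Theorem \ref{approx} and (\ref{lip}) below show that under
(\ref{R}) the ratio $N_t^{(n)}/v(n,t)$ is almost surely bounded away from $0$
and $\infty$, uniformly in $n\in\nz$ and $t\le T$.

3. Corollary \ref{bscor}, and hence (\ref{rate}), is false for $\theta=1/2$.
Indeed, for the Bolthausen--Sznitman coalescent $\Pi_t$ is an Ewens--Pitman
partition with parameters $(e^{-t},0)$ \cite{pitman}. The law of the iterated
logarithm of Bercu and Favaro \cite{bercufavaro} therefore gives, for fixed
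$t>0$, $\limsup_n(N_t^{(n)}-n^{e^{-t}}X_t)^2/(2n^{e^{-t}}\log\log n)=X_t>0$
almost surely.

4. For $\Lambda$-coalescents with dust, equation (\ref{sde}) was introduced
by Kersting, Schweinsberg and Wakolbinger \cite[Theorem 10]{ksw}. They prove
an approximation in probability which is valid until the number of blocks
drops below a large constant. The idea of comparing $\log N^{(n)}$ with a
differential equation by means of the monotonicity of $g$ goes back to
Berestycki, Berestycki and Limic \cite{bbl} and Limic \cite{limic}, who study
coalescents that come down from infinity. The integral condition in
(\ref{R}) stems from \cite{limic}.
\end{remarks}

Section \ref{equation} studies equation (\ref{sde}) and condition (\ref{C})
by deterministic arguments. Section \ref{moment} provides moment bounds for a
single merger and turns them into an error bound which is uniform in $n$.
Theorem \ref{approx}, Theorem \ref{main} and Corollary \ref{bscor} are proved
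in Section \ref{proofmain}, and Theorem \ref{converse} in Section
\ref{proofconverse}. Limits that may take the value $0$ on the original scale
are not classified here. For coalescents violating (\ref{R}) we also leave
open when a deterministic limit, or a limit at a single time, exists.

\section{The approximating equation} \label{equation}
For $x\ge1$ and $u\in\Delta$ define
\begin{equation} \label{phi}
\varphi(x,u)\ :=\ \sum_{i\ge1}\Big(u_i-\frac{1-(1-u_i)^x}{x}\Big)
\ =\ \sum_{i\ge1}\int_0^{u_i}\big(1-(1-r)^{x-1}\big)\,\dd r.
\end{equation}
As $x$ runs from $1$ to $\infty$, $\varphi(x,u)$ increases from $0$ to $|u|$,
and $\gamma(x)/x=\int\varphi(x,u)\,\nu(\dd u)$. The function $\gamma$ is
finite and convex on $(0,\infty)$. Hence $g$ is non-decreasing, locally
Lipschitz on $\rz$ and positive on $(0,\infty)$. By Jensen's inequality
$\partial_t\me(N_t^{(n)})=-\me(\gamma(N_t^{(n)}))\le-\gamma(\me(N_t^{(n)}))$,
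so $\me(N_t^{(n)})\le v(n,t)$. Since $\Pi$ stays infinite, $v(n,t)\to\infty$
as $n\to\infty$, and therefore $\int_1^\infty\dd y/g(y)=\infty$.

\subsection{Stability}
By a {\em path} we mean a c\`adl\`ag function $w:[0,\infty)\to\rz$ with
$w_0=0$. We put $w_{0-}:=0$ and $\|w\|_t:=\sup_{s\le t}|w_s|$. The first lemma
is a version with jumps of a comparison argument from \cite{bbl}.

\begin{lemma} \label{compare}
Let $D$, $W$ and $A$ be paths with $D=W-A$. Suppose that $A$ has locally
finite variation, that the measure $D_{s-}\,\dd A_s$ is nonnegative, and that
$|A_s-A_{s-}|\le|D_{s-}|$ for all $s$. Then $\|D\|_t\le2\|W\|_t$ for all $t$.
\end{lemma}
\begin{proof}
Let $\sigma:=\sup\{s\in[0,t]:D_{s-}\le0\}$. By left continuity
$D_{\sigma-}\le0$, and thus $D_{\sigma-}-(A_\sigma-A_{\sigma-})\le0$. On
$(\sigma,t]$ we have $D_{s-}>0$, so $A_t\ge A_\sigma$. Consequently
$D_t\le W_t-W_{\sigma-}\le2\|W\|_t$. The same argument applies to $-D$.
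\end{proof}

For $x\in\rz$ and a path $w$ let $H(x,w)$ be the solution of
$H_t=x-\int_0^tg(H_s)\,\dd s+w_t$. This is an ordinary differential equation
for $H-w$ with locally Lipschitz right-hand side. Its solution is unique, and
it is global because $0\le g(H_t)\le g(x+\|w\|_t)$. Note that
$H^{(n)}=H(\log n,L)$ and
\begin{equation} \label{flow}
H_{s+t}(x,w)\ =\ H_t\big(H_s(x,w),\,w_{s+\cdot}-w_s\big).
\end{equation}
The difference of two solutions with the same $w$ is continuous, does not
change sign, and is non-increasing in absolute value. In particular
$H_t(x,w)$ is non-decreasing in $x$. Together with Lemma \ref{compare},
applied to two solutions with the same $x$, this yields
\begin{equation} \label{lip}
|H_t(x,w)-H_t(x',w')|\ \le\ |x-x'|+2\|w-w'\|_t.
\end{equation}

\subsection{Linearization}
Put $\Phi_t(x):=H_t(x,0)$, so that $\Phi_t(\log n)=\log v(n,t)$. Let $\eta$
solve $\eta'=g(\eta)$ with $\eta(0)=1$. By the properties of $g$ listed above,
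$\eta$ is an increasing bijection from $\rz$ onto $(0,\infty)$. Its derivative
$h:=g\circ\eta$ is positive, continuous and non-decreasing, and
\begin{equation} \label{derivative}
\Phi_t(\eta(\tau))\ =\ \eta(\tau-t),\qquad
\Phi_t'(\eta(\tau))\ =\ \frac{h(\tau-t)}{h(\tau)}.
\end{equation}
We will repeatedly use the following observation.
\begin{equation} \label{shift}
\mbox{If $h$ is unbounded and $z=\eta(\tau)+O(1)$ as $\tau\to\infty$, then
$z=\eta(\tau+o(1))$.}
\end{equation}

\begin{lemma} \label{equiv}
For $\kappa\in[0,\infty]$ consider the following statements.

(i) Condition (\ref{C}) holds with limit $\kappa$.

(ii) $h(\tau+t)/h(\tau)\to e^{\kappa t}$ as $\tau\to\infty$ for all $t>0$.

(iii) $g(y)/y\to\kappa$ as $y\to\infty$.

\noindent Then (i) and (ii) are equivalent and imply (iii). For $\kappa>0$
all three statements are equivalent.
\end{lemma}
\begin{proof}
Assume (i) and let $b>\kappa$. On some half-line $[y_0,\infty)$, $y_0>0$, the
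value of $g(y)-by$ does not increase when $y$ is replaced by $y+g(y)$. Every
$y\ge y_0$ is reached from a point of $[y_0,y_0+g(y_0)]$ by finitely many such
replacements, so $g(y)-by$ is bounded above on $[y_0,\infty)$. In the same way
it is bounded below if $b<\kappa$. This proves (iii).

Let $\kappa>0$ and assume (iii). Then
\[
\frac{g(y+g(y))}{g(y)}\ =\ \frac{g(y+g(y))}{y+g(y)}\Big(1+\frac{y}{g(y)}\Big)
\ \to\ \kappa+1,
\]
which is (i). Moreover $(\log\eta)'=h/\eta\to\kappa$. For $\kappa<\infty$ this
gives $h(\tau+t)/h(\tau)\sim\eta(\tau+t)/\eta(\tau)\to e^{\kappa t}$. For
$\kappa=\infty$ the bound $\eta(\tau+t)\ge th(\tau)$ gives
$h(\tau+t)/h(\tau)\ge th(\tau+t)/\eta(\tau+t)\to\infty$. Thus (ii) holds.
Conversely, if (ii) holds with $\kappa>0$, then there are $q<1$ and $C$ with
$h(\tau-r)/h(\tau)\le Cq^r$ for $0\le r\le\tau$. By dominated convergence
$(\eta(\tau)-1)/h(\tau)=\int_0^\tau h(\tau-r)/h(\tau)\,\dd r\to1/\kappa$,
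which is (iii).

Finally let $\kappa=0$ and write $y=\eta(\tau)$. Since
$\eta(\tau+1)\ge y+g(y)$, (ii) implies (i). If (i) holds, then for large $y$
we have $g\le2g(y)$ on $[y,y+g(y)]$, and hence $\eta(\tau+1/2)\le y+g(y)$.
Thus $h(\tau+1/2)/h(\tau)\to1$, and (ii) follows by iteration and
monotonicity.
\end{proof}

For a path $w$ and a continuous non-decreasing function $f:[0,t]\to[0,1]$ we
put $\int_0^tf\,\dd w:=f(t)w_t-\int_0^tw\,\dd f$. This is bounded in absolute
value by $2\|w\|_t$, and for $w=L$ it agrees with the stochastic integral.

\begin{lemma} \label{linear}
Let $w$ be a path, let $\tau_k\to\infty$ and put $x_k:=\eta(\tau_k)$.

(a) If $\log h(\tau_k+\cdot)-\log h(\tau_k)$ converges locally uniformly on
$\rz$ to a function $G$, then, locally uniformly in $t$,
\[
H_t(x_k,w)-\Phi_t(x_k)\ \to\ \int_0^te^{G(-t)-G(-s)}\,\dd w_s.
\]

(b) If (\ref{C}) holds with $\kappa=\infty$, then
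$H_t(x_k,w)-\Phi_t(x_k)\to w_t-w_{t-}$ for every $t$.
\end{lemma}
\begin{proof}
Fix $T>0$. For $t\le T$ all expressions in the statement are $2$-Lipschitz in
$w$ with respect to $\|\cdot\|_T$. We may therefore assume that $w$ is a step
function with finitely many jumps. The function
$D_t:=H_t(x_k,w)-\Phi_t(x_k)$ has the same jumps as $w$. If $s<t\le T$ and $w$
is constant on $[s,t)$, then by (\ref{flow}) and the mean value theorem
\[
D_{t-}\ =\ \Phi_{t-s}'(z)\,D_s\qquad\mbox{for some $z$ with }
|z-\eta(\tau_k-s)|\le2\|w\|_T.
\]
In case (a), $\Phi_{t-s}'(z)\to e^{G(-t)-G(-s)}$ uniformly in $s$, $t$ and
$z$. For unbounded $h$ this follows from (\ref{derivative}) and
(\ref{shift}). For bounded $h$ we have $G=0$ and $\Phi_{t-s}'(z)\to1$. In case
(b), $\Phi_{t-s}'(z)\to0$ by (\ref{derivative}) and Lemma \ref{equiv}. Both
assertions now follow by induction over the jumps of $w$.
\end{proof}

\section{Moment calculations} \label{moment}
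The results of this section hold for every $\Xi\ne0$ without an atom at $0$.
Let $Y(k)=Y(k,\xi)$ be the number of blocks that remain when $\xi=(u,\omega)$
acts on $k$ blocks. Thus $N_s^{(n)}=Y(N_{s-}^{(n)},\xi)$ at every atom
$(s,\xi)$, simultaneously for all $n$. Clearly $Y(k)$ is non-decreasing in $k$
and $\mu(Y(k)<k)\le k^2\Xi(\Delta)$. We write $\me_u$ for integration over
$\omega$ with $u$ fixed, and put
\[
\beta\ =\ \beta(k,u)\ :=\ k-\me_u(Y(k))\ =\ k\varphi(k,u),\qquad
\zeta\ =\ \zeta(k,\xi)\ :=\ \log\frac{Y(k)}{\me_u(Y(k))}.
\]
Note that $\int\beta(k,u)\,\nu(\dd u)=\gamma(k)$ and $\zeta(1,\xi)=0$. The
constants $C$ and $C_p$ below do not depend on $k$, $n$ or $u$, and may change
from line to line.

\begin{lemma} \label{urn}
Let $k\ge2$, $u\in\Delta$, and let $p\ge2$ be an even integer. Then
\begin{equation} \label{central}
\sum_{i\ge1}\min(ku_i,k^2u_i^2)\ \le\ 4e\beta,\qquad
\me_u\big((Y(k)-\me_uY(k))^p\big)\ \le\ C_p\,\beta\,k^{p/2-1}.
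\end{equation}
If $|u|\le1/2$, then moreover
\begin{equation} \label{zeta}
\me_u(\zeta^p)\ \le\ C_p\,\beta\,k^{-p/2-1},\qquad
|\me_u(\zeta)|\ \le\ C\beta k^{-2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $Z_i$ be the number of blocks in urn $i$ and $B_i:=(Z_i-1)^+$. Then
$B:=k-Y(k)=\sum_iB_i$ and $\me_u(B_i)=m(u_i)$ with $m(q):=kq-1+(1-q)^k$. The
function $m$ is convex, $m(0)=m'(0)=0$, and $m''\ge k^2/(2e)$ on $[0,1/k]$.
Hence $m(q)\ge\min(kq,k^2q^2)/(4e)$, which gives the first inequality.

Let $|\lambda|\le1$. The second derivative of
$\lambda\mapsto\log\me_u(e^{\lambda B_i})$ is the variance of $B_i$ under the
law tilted by $e^{\lambda B_i}$. Since $0\le Z_i-B_i\le1$, this law has
density at most $e$ with respect to the law tilted by $e^{\lambda Z_i}$. Under
the latter $Z_i$ is binomial with parameters $k$ and $q\le eu_i$, and the
variance of $B_i$ is at most $\min(kq,k^2q^2)$, because $B_i$ is a
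$1$-Lipschitz function of $Z_i$ and $B_i^2\le Z_i(Z_i-1)$. The second
derivative is therefore at most $4e^4m(u_i)$.

Multinomial vectors are negatively associated \cite{joagdev}. In particular
$\me_u(\prod_if_i(Z_i))\le\prod_i\me_u(f_i(Z_i))$ for nonnegative functions
$f_i$ which are all non-decreasing or all non-increasing. Applying this to
finitely many urns and passing to the limit we obtain
$\me_u(e^{\lambda(B-\beta)})\le\exp(2e^4\lambda^2\beta)$ for $|\lambda|\le1$.
With $\lambda:=\min(1,\beta^{-1/2})$ it follows that
\[
\frac{\lambda^p}{p!}\,\me_u((B-\beta)^p)\ \le\
\me_u\big(\cosh(\lambda(B-\beta))\big)-1\ \le\ C\lambda^2\beta.
\]
Since $\lambda^{-2}\le k$, this is the second inequality in (\ref{central}).

Now let $|u|\le1/2$ and $U:=Y(k)/\me_u(Y(k))-1$. Since $\me_u(Y(k))\ge k/2$,
we have $\me_u(U^p)\le C_p\beta k^{-p/2-1}$ for all even $p\ge2$. Moreover
$\me_u(U)=0$, $1+U\ge1/k$ and $\zeta=\log(1+U)$. Distinguishing the cases
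$U\ge-1/2$ and $U<-1/2$ we find
\[
|\zeta|\ \le\ 2|U|+4U^2\log k,\qquad|\zeta-U|\ \le\ U^2+16U^4\log k,
\]
and (\ref{zeta}) follows.
\end{proof}

By (\ref{central}) and the Borel--Cantelli lemma, almost surely every atom of
$\Theta$ satisfies, for all $\theta<1/2$ and as $k\to\infty$,
\begin{equation} \label{slln}
Y(k,\xi)\ =\ \me_u(Y(k))+O(k^{1-\theta}),\qquad\mbox{and in particular}\qquad
Y(k,\xi)/k\ \to\ 1-|u|.
\end{equation}

\begin{lemma} \label{monotone}
For every $u\in\Delta$ the map $k\mapsto\me_u(\log(Y(k)/k))$ is
non-increasing.
\end{lemma}
\begin{proof}
The urns induce an exchangeable partition of $\{1,\ldots,k+1\}$. Condition on
its number $j=Y(k+1)$ of classes and its number $i$ of singletons. It suffices
to show that the conditional mean of $\log(Y(k)/k)$ is at least
$\log(j/(k+1))$. This is clear for $j=1$ and for $j=k+1$. Otherwise
$i\le j-1$, and $Y(k)$ equals $j-1$ with probability $i/(k+1)$ and $j$ with
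the remaining probability. The claim follows from
\[
\frac{i}{k+1}\log\frac{j}{j-1}\ \le\ \frac{1}{k+1}\ \le\ \log\frac{k+1}{k}.
\]
\end{proof}

\begin{lemma} \label{occupation}
Let $S_k:=\int_0^\infty\gamma(N_s^{(k)})\,\dd s$. For all $k,m\in\nz$,
\[
\me(S_k^m)\ \le\ m!\,k^m\qquad\mbox{and}\qquad
\me\bigg(\int_0^\infty\frac{\gamma(N_s^{(k)})}{(N_s^{(k)})^2}\,\dd s\bigg)
\ \le\ 1.
\]
\end{lemma}
\begin{proof}
The mean of $S_k$ is the expected total decrease of $N^{(k)}$, so it is at
most $k$. Writing $S_k^m/m!$ as an integral over $s_1<\cdots<s_m$ and applying
the Markov property repeatedly gives the first bound. The second expectation
is the mean of the sum of $(i-j)/i^2$ over all jumps $i\to j$ of $N^{(k)}$,
and this sum is at most $\sum_{l\ge2}l^{-2}\le1$.
\end{proof}

Fix $T>0$ and $\theta\in(0,1/2)$. We call a sequence of processes $R^{(n)}$
{\em negligible} if
\[
\sup_{n\in\nz}\,\sup_{t\le T}\ (N_t^{(n)})^\theta\,\|R^{(n)}\|_t\ <\ \infty
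\qquad\mbox{almost surely.}
\]
Since $N_t^{(n)}$ may grow very slowly with $n$, this property cannot be
checked by summing probabilities over $n$. We use instead that, up to time
$T$, the processes $N^{(n)}$, $n\in\nz$, follow only polynomially many
different trajectories through each dyadic range of states. Let $\tilde\Theta$
denote the compensated Poisson measure.

\begin{lemma} \label{uniform}
Let $f(k,\xi)$ and $b(k)$, $k\in\nz$, be real and measurable with
$f(1,\cdot)=0$, $|b(k)|\le C\gamma(k)k^{-2}$ and
$\int f(k,\xi)^p\,\mu(\dd\xi)\le C_p\gamma(k)k^{-p/2-1}$ for all even $p\ge2$.
Then the sequence
\[
R_t^{(n)}\ :=\ \int_0^t\!\!\int f(N_{s-}^{(n)},\xi)\,\tilde\Theta(\dd s,\dd\xi)
+\int_0^tb(N_s^{(n)})\,\dd s
\]
is negligible.
\end{lemma}
\begin{proof}
While $N_{s-}^{(n)}=k$, the process $R^{(n)}$ has the increments of the L\'evy
process $\int_0^t\!\int f(k,\xi)\,\tilde\Theta(\dd s,\dd\xi)+b(k)t$, which
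does not depend on $n$ and vanishes for $k=1$. This defines all $R^{(n)}$
pathwise.

For $j\in\nz$ let $J_j:=\{2^j,\ldots,2^{j+1}-1\}$. For $k\in J_j$ let
$\varrho_k$ be the time at which $N^{(k)}$ leaves $J_j$, and put
$V_j:=\max_{k\in J_j}\|R^{(k)}\|_{\varrho_k}$. Kunita's inequality
\cite[Theorem 4.4.23]{applebaum} bounds the $p$-th moment of the supremum of
$\int\!\!\int F\,\dd\tilde\Theta$, for predictable $F$ and $p\ge2$, by
$C_p\,\me\big((\int\!\!\int F^2\,\dd s\,\dd\mu)^{p/2}
+\int\!\!\int|F|^p\,\dd s\,\dd\mu\big)$. Together with Lemma \ref{occupation}
it shows that, for $k\in J_j$ and even $p$,
\[
\me\big(\|R^{(k)}\|_{\varrho_k}^p\big)\ \le\
C_p\,\me\big((4^{-j}S_k)^{p/2}+2^{-j(p/2+1)}S_k+(4^{-j}S_k)^p\big)
\ \le\ C_p2^{-jp/2}.
\]
Choosing $p$ with $p(1/2-\theta)\ge4$ we get
$\pr(V_j>2^{-j\theta})\le C8^{-j}$.

Let $V_j(\sigma)$ be the variable $V_j$ computed from $\Theta$ shifted in time
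by $\sigma$. Let ${\cal T}_j$ consist of $0$ and the times of all atoms with
$Y(2^{j+1},\xi)<2^{j+1}$. These atoms arrive at rate at most
$4^{j+1}\Xi(\Delta)$. By the strong Markov property,
\[
\pr\big(V_j(\sigma)>2^{-j\theta}\mbox{ for some }
\sigma\in{\cal T}_j\cap[0,T]\big)\ \le\ \big(1+4^{j+1}\Xi(\Delta)T\big)\,C8^{-j},
\]
which is summable. Hence there is an almost surely finite $K$ such that
$V_j(\sigma)\le K2^{-j\theta}$ for all $j\in\nz$ and all
$\sigma\in{\cal T}_j\cap[0,T]$.

If any of the processes $N^{(n)}$ enters $J_j$ at a time $\sigma>0$, coming
from a state $k'\ge2^{j+1}$, then $Y(2^{j+1},\xi)\le Y(k',\xi)<2^{j+1}$, so
$\sigma\in{\cal T}_j$. Thus every entrance time $\sigma$ into $J_j$ belongs to
${\cal T}_j$, and $|R_s^{(n)}-R_\sigma^{(n)}|\le V_j(\sigma)$ for all
$s\ge\sigma$ up to and including the exit time from $J_j$. It follows that
$\|R^{(n)}\|_t\le K\sum_{j:\,2^{j+1}>N_t^{(n)}}2^{-j\theta}$ for all $n$ and
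all $t\le T$.
\end{proof}

\section{Proofs of Theorem \ref{approx}, Theorem \ref{main} and Corollary \ref{bscor}}
\label{proofmain}
Assume (\ref{R}) and fix $T>0$ and $\theta\in(0,1/2)$. We first remove the
randomness coming from $\omega$. Afterwards we treat $\Lambda$-coalescents,
where the argument is shorter, and then the general case.

\step{1}{Averaging over the urn scheme}
For $y\in\rz$ put $\ell(y,u):=-\log(1-\varphi(1\vee e^y,u))$. This function is
non-decreasing in $y$. It is also $1$-Lipschitz in $y$, because
$x(1-\varphi(x,u))=x(1-|u|)+\sum_i(1-(1-u_i)^x)$ is non-decreasing in $x$.
Since $\log(Y(k)/k)=\zeta(k,\xi)-\ell(\log k,u)$,
\begin{equation} \label{averaged}
\log N_t^{(n)}\ =\ \log n-\sum_{s\le t}\ell(\log N_{s-}^{(n)},u)+E_t^{(n)},
\qquad E_t^{(n)}\ :=\ \sum_{s\le t}\zeta(N_{s-}^{(n)},\xi).
\end{equation}
The sums converge absolutely, since $\varphi(x,\cdot)$ is $\nu$-integrable for
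each $x$.

The sequence $E^{(n)}$ is negligible. For the atoms with $|u|\le1/2$ this
follows from (\ref{zeta}) and Lemma \ref{uniform} with
$f:=\zeta1_{\{|u|\le1/2\}}$ and $b(k):=\int f(k,\xi)\,\mu(\dd\xi)$. By
(\ref{R}) there are only finitely many other atoms with $s\le T$, and they
satisfy $|u|<1$. For each of them $\sup_kk^\theta|\zeta(k,\xi)|<\infty$, by
(\ref{slln}) and $\me_u(Y(k))\ge k(1-|u|)$.

\step{2}{Proof of (\ref{rate})}
For a $\Lambda$-coalescent we regard $u$ as a number in $(0,1)$ and put
\[
d(k,u)\ :=\ u-\varphi(k,u),\qquad
c(k,u)\ :=\ -\ell(\log k,u)-\log(1-u)\ =\ \log\Big(1+\frac{d(k,u)}{1-u}\Big).
\]
By (\ref{levy}) and (\ref{averaged}),
\begin{equation} \label{perturbed}
\log N_t^{(n)}\ =\ \log n-\int_0^tg(\log N_s^{(n)})\,\dd s+L_t+E_t^{(n)}
+\bar E_t^{(n)},
\end{equation}
where, as a limit in probability,
\[
\bar E_t^{(n)}\ =\ \lim_{\varepsilon\to0}\bigg(\sum_{s\le t,\,u>\varepsilon}
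c(N_{s-}^{(n)},u)-\int_0^t\!\!\int_{u>\varepsilon}d(N_s^{(n)},u)\,\nu(\dd u)\,
\dd s\bigg).
\]
We claim that $\bar E^{(n)}$ is negligible. The finitely many $n$ with
$N_T^{(n)}=1$ do not matter, so only states $k\ge2$ have to be considered. We
have $0\le d\le\min(u,1/k)$, and hence $d^2\le ud\le4e\beta k^{-2}$ by
(\ref{central}). For $u\le1/2$ and even $p\ge2$ it follows that
\[
|c-d|\ \le\ 2ud+2d^2\ \le\ C\beta k^{-2},\qquad
c^p\ \le\ (2d)^p\ \le\ C_p\beta k^{-p}\ \le\ C_p\beta k^{-p/2-1}.
\]
The contribution of $u\le1/2$ is therefore negligible by Lemma \ref{uniform},
applied with $f:=c1_{\{u\le1/2\}}$ and $b(k):=\int_{u\le1/2}(c-d)\,\dd\nu$ for
$k\ge2$. The contribution of $u>1/2$ is negligible because
$\nu((1/2,1))<\infty$, $d\le1/k$ and $c\le1/(k(1-u))$. This proves the claim.
Now (\ref{perturbed}) says that
$\log N^{(n)}=H(\log n,L+E^{(n)}+\bar E^{(n)})$, and (\ref{rate}) follows from
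(\ref{lip}).

\step{3}{Proof of Theorem \ref{approx} for general $\Xi$}
Fix $\varepsilon\in(0,1/2]$. Call an atom small if $|u|\le\varepsilon$ and
large otherwise, and put
$\sigma_\varepsilon^2:=\int_{|u|\le\varepsilon}|u|^2\,\nu(\dd u)$. The process
$\hat H^{(n)}:=H(\log n,L^\varepsilon)$ depends only on the large atoms. It is
non-decreasing in $n$, and $\inf_{t\le T}\hat H_t^{(n)}\to\infty$ by
(\ref{lip}). Hence
\[
\varphi_n(s,u)\ :=\ \varphi\big(1\vee\exp(\hat H_{s-}^{(n)}),u\big)
\ \uparrow\ |u|,\qquad n\to\infty.
\]
Define $Q^{(n)}$ by
$\hat H_t^{(n)}=\log n-\sum_{s\le t}\ell(\hat H_{s-}^{(n)},u)+Q_t^{(n)}$. We
compare this with (\ref{averaged}). Since $\ell(\cdot,u)$ is non-decreasing
and $1$-Lipschitz, Lemma \ref{compare} applies to
$D:=\log N^{(n)}-\hat H^{(n)}$ and
$A_t:=\sum_{s\le t}(\ell(\log N_{s-}^{(n)},u)-\ell(\hat H_{s-}^{(n)},u))$.
Together with (\ref{lip}) it gives
\begin{equation} \label{three}
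\|\log N^{(n)}-H^{(n)}\|_T\ \le\
2\|E^{(n)}\|_T+2\|Q^{(n)}\|_T+2\|L-L^\varepsilon\|_T.
\end{equation}
By Step 1, $\|E^{(n)}\|_T\to0$ almost surely. From the equation for
$\hat H^{(n)}$ we get
\begin{eqnarray*}
Q_t^{(n)} & = & M_t^{(n)}+\sum_{s\le t,\,|u|\le\varepsilon}
\big(-\log(1-\varphi_n)-\varphi_n\big)\\
& & +\sum_{s\le t,\,|u|>\varepsilon}\log\frac{1-|u|}{1-\varphi_n}
+\int_0^t\!\!\int_{|u|>\varepsilon}(|u|-\varphi_n)\,\nu(\dd u)\,\dd s,
\end{eqnarray*}
where $M_t^{(n)}:=\sum_{s\le t,\,|u|\le\varepsilon}\varphi_n
-\int_0^t\!\int_{|u|\le\varepsilon}\varphi_n\,\nu(\dd u)\,\dd s$. The second
line tends to $0$ almost surely as $n\to\infty$, uniformly in $t\le T$. The
sum in the first line lies between $0$ and
$\sum_{s\le T,\,|u|\le\varepsilon}|u|^2$, which has mean
$T\sigma_\varepsilon^2$. We claim that
\begin{equation} \label{maximal}
\me\Big(\sup_{n\in\nz}\|M^{(n)}\|_T^2\Big)\ \le\ 16\,T\sigma_\varepsilon^2.
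\end{equation}

To see this, condition on the large atoms, so that the $\varphi_n$ become
deterministic. Attach to each small atom an independent mark $r$, uniform on
$(0,1)$. Let $\bar M^{(n)}$ be defined like $M^{(n)}$, but with the summand
$\varphi_n$ replaced by $|u|1_{\{r|u|\le\varphi_n\}}$. Then $\bar M^{(n)}$ is a
martingale in $t$ with $\me((\bar M_T^{(n)})^2)\le T\sigma_\varepsilon^2$, and
$M_t^{(n)}=\me(\bar M_t^{(n)}\,|\,\Theta)$. The processes $\bar M^{(1)}$ and
$\bar M^{(n+1)}-\bar M^{(n)}$, $n\in\nz$, are centered. They are independent,
because they are built from the marked atoms in the disjoint regions
$\{r|u|\le\varphi_1\}$ and $\{\varphi_n<r|u|\le\varphi_{n+1}\}$. Thus
$\|\bar M^{(n)}\|_T$ is a submartingale in $n$. Doob's inequality, applied
first in $n$ and then in $t$, yields (\ref{maximal}) for $\bar M^{(n)}$, and
Jensen's inequality transfers it to $M^{(n)}$.

By (\ref{three}), $\limsup_n\|\log N^{(n)}-H^{(n)}\|_T$ is almost surely at
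most
\[
2\sup_{n\in\nz}\|M^{(n)}\|_T+2\sum_{s\le T,\,|u|\le\varepsilon}|u|^2
+2\|L-L^\varepsilon\|_T.
\]
This bound tends to $0$ in probability as $\varepsilon\to0$, whereas the upper
limit does not depend on $\varepsilon$. Theorem \ref{approx} is proved.

\step{4}{Proof of Theorem \ref{main}}
By Theorem \ref{approx} we may replace $\log(N_t^{(n)}/v(n,t))$ by
$H_t(\log n,L)-\Phi_t(\log n)$. If $\kappa<\infty$, then
$\log h(\tau+s)-\log h(\tau)\to\kappa s$ for all $s\in\rz$ by Lemma
\ref{equiv}. The convergence is locally uniform since $h$ is monotone. Part
(a) is therefore Lemma \ref{linear}\,(a) with $w=L$ and $G(s)=\kappa s$. Part
(b) is Lemma \ref{linear}\,(b).

\step{5}{Proof of Corollary \ref{bscor}}
For uniform $\Lambda$ we have $\gamma(k)=k\sum_{j=2}^k1/j$, so
$g(\log k)=\log k-\Psi(2)+O(1/k)$. Hence (\ref{perturbed}) becomes
\[
\log N_t^{(n)}\ =\ \log n-\int_0^t\big(\log N_s^{(n)}-\Psi(2)\big)\,\dd s
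+L_t+R_t^{(n)}
\]
with a negligible sequence $R^{(n)}$. Solving this linear equation gives
\[
\big|\log N_t^{(n)}-e^{-t}\log n-\log X_t\big|\ \le\ 2\|R^{(n)}\|_t
\ \le\ K(N_t^{(n)})^{-\theta},\qquad n\in\nz,\ t\le T,
\]
with $K<\infty$ almost surely. In particular $N_t^{(n)}/n^{e^{-t}}$ is bounded
away from $0$ and $\infty$, and the asserted bound follows. By
\cite[Theorem 1.1]{moehle} the limit $X$ is a Mittag--Leffler process.
\hfill$\Box$

\section{Proof of Theorem \ref{converse}} \label{proofconverse}
In both parts the sufficiency of the conditions follows from Theorem
\ref{main}. Necessity is shown in Steps 1--3 for part (a) and in Steps 4 and 5
for part (b).

Assume (\ref{R}) and that $\log N_t^{(n)}-c_n$ converges in distribution. If
$h$ is bounded, then (\ref{C}) holds with $\kappa=0$. So let $h$ be unbounded.
We eliminate the constants $c_n$ by symmetrization. Let $L'$ be an independent
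copy of $L$ and $W_s(x):=H_s(x,L)-H_s(x,L')$. By Theorem \ref{approx},
$W_t(\log n)$ converges in distribution to some real random variable $W$. By
(\ref{lip}), $W_t(x)\to W$ in distribution as $x\to\infty$ through the reals.

\step{1}{If $W=0$ almost surely, then (\ref{C}) holds with $\kappa=\infty$}
Otherwise, by Lemma \ref{equiv}, there are $r,K>0$ and $\tau_k\to\infty$ with
$h(\tau_k+r)\le Kh(\tau_k-r)$. Choose $a>0$ such that $L$ has jumps in
$(-\infty,-a]$ at a positive rate. Write $L=L^\circ+J$, where $J$ is the sum
of these jumps and is independent of $L^\circ$. Choose
$\delta\in(0,\min(t,r/2))$ with $\pr(\|L^\circ\|_\delta\le a/(8K))>0$, and put
$x_k:=\eta(\tau_k+t)$. By (\ref{lip}) there is a constant $m$ such that, for
every $k$, the variable $z:=H_{t-\delta}(x_k,L)$ satisfies
$|z-\eta(\tau_k+\delta)|\le m$ with probability at least $1/2$.

For large $k$, all such $z$ and all $s\in[0,\delta]$, (\ref{derivative}) and
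(\ref{shift}) show that $\Phi_{\delta-s}'\ge1/K$ on $[\Phi_s(z)-a,\Phi_s(z)]$.
Hence $\Phi_{\delta-s}(\Phi_s(z)-a)\le\Phi_\delta(z)-a/K$. Now consider the
two events that $|L_s^\circ-L_{t-\delta}^\circ|\le a/(8K)$ on $[t-\delta,t]$
while $J$ has no jump, respectively exactly one jump, in $(t-\delta,t]$. They
are independent of $(z,L')$ and have positive probabilities which do not
depend on $k$. By (\ref{flow}) and (\ref{lip}), on these events
\[
H_t(x_k,L)\ \ge\ \Phi_\delta(z)-\frac{a}{4K},\qquad\mbox{respectively}\qquad
H_t(x_k,L)\ \le\ \Phi_\delta(z)-\frac{3a}{4K}.
\]
Whatever the value of $H_t(x_k,L')$, one of the two events forces
$|W_t(x_k)|\ge a/(4K)$. This contradicts $W=0$.

\step{2}{Equicontinuity}
From now on let $\pr(W\ne0)>0$. We claim that
\begin{equation} \label{equicont}
\lim_{\delta\to0}\,\limsup_{\tau\to\infty}\frac{h(\tau+\delta)}{h(\tau)}\ =\ 1.
\end{equation}
Otherwise there are $q<1$, $\tau_k\to\infty$ and $\delta_k\downarrow0$ with
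$h(\tau_k)\le qh(\tau_k+\delta_k)$. Fix $\delta>0$ and put
$x_k:=\eta(\tau_k+t+\delta/2)$. We split the time interval $[0,t+\delta]$ in
two ways.

First we split at $t$. Almost surely $H_t(x_k,L)$ and $H_t(x_k,L')$ are of the
form $\eta(\tau_k+\delta/2)+O(1)$. By (\ref{derivative}) and (\ref{shift}),
$\Phi_\delta'\le q$ between these two points for all large $k$. Hence
eventually $|W_{t+\delta}(x_k)|\le q|W_t(x_k)|+V$, where $V$ has the law of
$V_\delta:=2\|L\|_\delta+2\|L'\|_\delta$.

Next we split at $\delta$. By (\ref{flow}) and (\ref{lip}),
$W_{t+\delta}(x_k)$ differs by at most $V_\delta$ from a variable having the
law of $W_t(\Phi_\delta(x_k))$.

Since $\arctan$ is bounded and subadditive on $[0,\infty)$, letting
$k\to\infty$ yields
\[
\me(\arctan|W|)\ \le\ \me(\arctan(q|W|))+2\,\me(\arctan V_\delta).
\]
For $\delta\to0$ this forces $W=0$ almost surely, and (\ref{equicont}) is
proved.

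\step{3}{Identification of the limit}
Let ${\cal G}$ be the set of all locally uniform limits of
$\log h(\tau_k+\cdot)-\log h(\tau_k)$ with $\tau_k\to\infty$. By
(\ref{equicont}) and the Arzel\`a--Ascoli theorem, every sequence
$\tau_k\to\infty$ has a subsequence along which such a limit exists. Each
$G\in{\cal G}$ is continuous and non-decreasing with $G(0)=0$, and
$G(\tau+\cdot)-G(\tau)\in{\cal G}$ for all $\tau\in\rz$. Moreover
$\sup_{G\in{\cal G}}G(t)<\infty$ by (\ref{equicont}). In view of Lemma
\ref{equiv} it suffices to show that ${\cal G}$ consists of a single linear
function.

Let $G\in{\cal G}$ be the limit along $\tau_k$. Lemma \ref{linear}\,(a),
applied to the sequence $\tau_k+t$, shows that $W$ has the law of
$\int_0^te^{-G(t-s)}\,\dd(L-L')_s$. So $W$ is infinitely divisible. For
$z\in\rz$ let $F(z)$ and $\bar F(z)$ be the masses which the L\'evy measures
of $L$ and of $W$ give to $(-\infty,-e^z)$. Both functions are finite,
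non-increasing and right continuous, both vanish at $+\infty$, and
$F\not\equiv0$. Since $-L'$ has no negative jumps,
\begin{equation} \label{tails}
\bar F(z)\ =\ \int_0^tF(z+G(r))\,\dd r\qquad
\mbox{for all $z\in\rz$ and all $G\in{\cal G}$.}
\end{equation}
In particular $\bar F(z)>0$ whenever $F(z)>0$.

By the shift invariance of ${\cal G}$ we have
$\bar F(z+G(\tau))=\int_\tau^{\tau+t}F(z+G(r))\,\dd r$ for all $z$ and $\tau$.
Subtract from this the same identity for $\tau'>\tau$, and integrate over
$z\in(z_0,\infty)$. Since
$\int_{z_0}^\infty(F(z+a)-F(z+b))\,\dd z=\int_{z_0+a}^{z_0+b}F(y)\,\dd y$ for
$a\le b$, and likewise for $\bar F$, we obtain
\[
\int_{z_0+G(\tau)}^{z_0+G(\tau')}\bar F(y)\,\dd y\ =\
\int_\tau^{\tau'}\int_{z_0+G(r)}^{z_0+G(r+t)}F(y)\,\dd y\,\dd r.
\]
Fix $z$ with $F(z)>0$, take $z_0:=z-G(\tau)$, divide by $\tau'-\tau$ and let
$\tau'\downarrow\tau$. It follows that $G$ has a right derivative, given by
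\begin{equation} \label{delay}
G'(\tau)\,\bar F(z)\ =\ \int_z^{z+G(\tau+t)-G(\tau)}F(y)\,\dd y.
\end{equation}
The right-hand side is continuous in $\tau$ and bounded uniformly in $\tau$
and $G$. So $G$ is continuously differentiable, and the infimum $m$ and the
supremum $M$ of $G'(\tau)$ over all $\tau\in\rz$ and $G\in{\cal G}$ are
finite.

Suppose that $m<M$. Let $F_a(z)$ be the average of $F$ over $[z,z+a]$, with
$F_0(z):=F(z)$. Since $tm\le G(\tau+t)-G(\tau)\le tM$, taking the supremum in
(\ref{delay}) gives $\bar F(z)\le tF_{tM}(z)$. If $m>0$, taking the infimum
gives $\bar F(z)\ge tF_{tm}(z)$. The last inequality also holds if $m=0$.
Indeed, there are then $G_i\in{\cal G}$ with $G_i'(0)\to0$. By (\ref{delay}),
$G_i(t)\to0$, and (\ref{tails}) yields $\bar F(z)=tF(z)$.

Thus $F_{tm}(z)\le F_{tM}(z)$. As $F$ is non-increasing and right continuous,
$F$ must be constant on $[z,z+tM)$. This holds for every $z$ with $F(z)>0$,
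which is incompatible with $F\not\equiv0$ and $F(+\infty)=0$. Hence
$m=M=:\kappa$, and ${\cal G}$ contains only the function $s\mapsto\kappa s$.
Part (a) is proved.

\step{4}{Large mergers}
We now drop (\ref{R}) and assume that $Z^{(n)}:=\log N^{(n)}-c_n$ converges in
distribution in $D_\rz[0,\infty)$ to a non-deterministic process $Z$. Since
$\Pi$ stays infinite and $c_n$ is continuous, (\ref{slln}) shows that almost
surely, for every atom,
\begin{equation} \label{jumps}
Z_s^{(n)}-Z_{s-}^{(n)}\ \to\ \log(1-|u|)\ \in\ [-\infty,0],\qquad n\to\infty.
\end{equation}
On a compact subset of $D_\rz[0,\infty)$ both the supremum norm on $[0,1]$ and
the number of jumps in $[0,1]$ of absolute size larger than $1/2$ are bounded.
Tightness and (\ref{jumps}) therefore imply $\nu(\{|u|=1\})=0$ and
$\nu(\{|u|>1/2\})<\infty$.

\step{5}{Small mergers}
Since $Z$ is right continuous and not deterministic, there are $t>0$ and
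$z\in\rz$ such that $Z_t=Z_{t-}$ almost surely, $\pr(Z_t>z)>0$ and
$\pr(Z_t<z)>0$. The set of c\`adl\`ag functions whose values and left limits
on $[t,t+\delta]$ all lie in a given open interval is open in
$D_\rz[0,\infty)$. For suitable $\delta,K>0$ the law of $Z$ charges this set
for each of the intervals $(z,z+K)$ and $(z-K,z)$. Let $\tilde N^{(n)}$ be
constructed from an independent copy of $\Theta$, and put
$U:=\log N^{(n)}-\log\tilde N^{(n)}$. By the portmanteau theorem there is
$q>0$ such that, for all large $n$, the event
\[
B_n\ :=\ \{0<U_s<2K\mbox{ for all }s\in[t,t+\delta]\}
\]
has probability at least $2q$.

Decrease $\delta$ so that $2\delta\,\nu(\{|u|>1/2\})\le q$. From both Poisson
measures delete all atoms with $s>t$ and $|u|>1/2$, and keep the notation for
the modified processes. Then $\pr(B_n)\ge q$ for large $n$. After time $t$ the
two chains are block counting processes for the restriction of $\Xi$ to
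$\{|u|\le1/2\}$. Deleting atoms can only increase the number of blocks, so
(\ref{jumps}) still holds for the remaining atoms.

Suppose that $\int_{|u|\le1/2}|u|^2\,\nu(\dd u)=\infty$. Then
$\sum_{t<s\le t+\delta}|u|^2=\infty$ almost surely. By (\ref{jumps}) and
Fatou's lemma, the sum of $\min((U_s-U_{s-})^2,1)$ over the jump times of $U$
in $(t,t+\delta]$ tends to infinity almost surely as $n\to\infty$. Let
$\varrho$ be the minimum of $t+\delta$ and the first time $s\ge t$ with
$U_s\notin(0,2K)$, and let $\Sigma_n$ be the same sum taken over
$(t,\varrho]$. On $B_n$ we have $\varrho=t+\delta$, so
$\me(\Sigma_n)\to\infty$.

We show that, on the contrary, $\me(\Sigma_n)$ is bounded. The function
$f(x):=-\log(1+e^{-x})$ is negative and increasing, and $f''<0$. Hence there
is $c>0$ with
\[
f(x+a)-f(x)\ \le\ f'(x)a-c\min(a^2,1),\qquad x\in[0,2K],\ a\in\rz.
\]
By Lemma \ref{monotone} the drift of $U$ is non-positive as long as $U>0$.
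Dynkin's formula for the finite Markov chain $(N^{(n)},\tilde N^{(n)})$ and
the bound $-f(x)\le\log2+\max(-x,0)$ give
\[
c\,\me(\Sigma_n)\ \le\ \me\big(f(U_t)-f(U_\varrho)\big)\ \le\ \log2+\me(J_n),
\]
where $J_n$ is the largest jump of $-\log N^{(n)}$ after time $t$. Since
$\me_u(Y(k))\ge k/2$ for $|u|\le1/2$, we have
$J_n\le\log2+\big(\sum_{s>t}\zeta(N_{s-}^{(n)},\xi)^2\big)^{1/2}$. By
(\ref{zeta}) and Lemma \ref{occupation}, applied to the restricted measure,
the mean of the last sum is bounded uniformly in $n$. This is the desired
contradiction.

Together with Step 4 this proves (\ref{R}). Since $Z_t^{(n)}\to Z_t$ in
distribution, part (a) shows that (\ref{C}) holds. If $\kappa$ were infinite,
then $Z_t$ would be almost surely constant by Theorem \ref{main}\,(b). Hence
$\kappa<\infty$, and part (b) is proved.\hfill$\Box$

\section{Appendix}
We express condition (\ref{C}) in terms of the measure $\Xi$ and give three
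examples. For $x>0$ put
$I(x):=\int_\Delta\sum_iu_i1_{\{u_i\ge1/x\}}\,\nu(\dd u)$. For
$\Lambda$-coalescents $I(x)=\int_{[1/x,1]}u^{-1}\Lambda(\dd u)$.

\begin{lemma} \label{tauber}
For $x\ge2$ and $K>1$,
\begin{equation} \label{sandwich}
\Big(1-\frac1K\Big)I\Big(\frac xK\Big)\ \le\ \frac{\gamma(x)}{x}
\ \le\ \int_0^1I\Big(\frac xs\Big)\,\dd s.
\end{equation}
For $\kappa\in(0,\infty)$, condition (\ref{C}) holds with limit $\kappa$ if
and only if $I(x)\sim\kappa\log x$ as $x\to\infty$.
\end{lemma}
\begin{proof}
The $i$-th summand in (\ref{phi}) is nonnegative, and it is at least
$u_i-1/x\ge(1-1/K)u_i$ if $u_i\ge K/x$. It is at most
$u_i\min(1,xu_i)=u_i\int_0^11_{\{u_i\ge s/x\}}\,\dd s$. This gives
(\ref{sandwich}). By the lower bound, the upper and lower limits of
$I(x)/\log x$ do not exceed those of $\gamma(x)/(x\log x)$. If
$I(x)\le C\log x$ for $x\ge2$, then splitting the integral at $s=\varepsilon$
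gives $\gamma(x)/x\le I(x/\varepsilon)+C\varepsilon\log x+C$, and the reverse
inequalities follow. Now apply Lemma \ref{equiv}.
\end{proof}

\begin{examples}
A $\Lambda$-coalescent with $\Lambda(\{1\})=0$ stays infinite if and only if
$\sum_{k\ge2}1/\gamma(k)=\infty$ \cite{schweinsbergcdi}. This is the case in
each of the following examples, since (\ref{sandwich}) gives
$g(y)=O(y\log y)$.

1. Let $\Lambda:=\sum_{j\ge1}2^{-j}\delta_{2^{-j}}$. The ratio
$\Lambda([0,\varepsilon])/\varepsilon$ oscillates between $1$ and $2$, so
(\ref{curvature}) fails. However, $I(x)=\lfloor\log_2x\rfloor$ for $x\ge1$,
and Theorem \ref{main}\,(a) applies with $\kappa=1/\log2$.

2. Let $\Lambda$ have density $u\mapsto\log\log(e/u)$. Then
$I(x)\sim\log x\log\log x$, so $\kappa=\infty$ by (\ref{sandwich}) and Lemma
\ref{equiv}. This coalescent stays infinite and obeys the strong law
$N_t^{(n)}/v(n,t)\to1$ for every fixed $t$.

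3. Let $\Lambda:=\sum_{j\ge1}2^jp_j\delta_{p_j}$ with $p_j:=\exp(-4^j)$. Then
$I(e^y)=\sum_{j\ge1:\,4^j\le y}2^j\le2\sqrt y$, so $g(y)=O(\sqrt y)$. By Lemma
\ref{equiv}, (\ref{C}) could only hold with $\kappa=0$. But (\ref{sandwich})
gives $g(4^j-j)\sim2^j$ and $g(4^j+j)\sim2^{j+1}$, so along $y=4^j-j$ the
quotient in (\ref{C}) has lower limit at least $1$. By Theorem
\ref{converse}\,(a) there is no time $t>0$ and no deterministic scaling for
which $N_t^{(n)}$ has a limit law on $(0,\infty)$.
\end{examples}

\end{document}
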